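\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\O{\tilde{\mathcal O}}
\def\TTT{\boldsymbol{\mathsf T}}
\def\M{\mathcal M}
\def\W{\mathcal W}
\def\eps{\varepsilon}
\def\htop{h_{\mathsf{top}}}

\begin{document}
\title{Asymptotic pairs and entropy pairs along arbitrary multiorders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countable amenable group and let $\nu$ be any multiorder on $G$. We prove that every topological $G$-action has a principal extension in which, for $\nu$-almost every order $\prec$, the $\prec$-asymptotic pairs form a dense subset of the set of entropy pairs. In particular, an action has entropy zero if and only if it has an extension with no $\prec$-asymptotic pairs for $\nu$-almost every $\prec$. Downarowicz and Wi\c{e}cek stated this characterization for tiling-based multiorders of entropy zero, with ``every order'' in place of ``almost every order''. We show by an example that the version with ``every order'' fails, already for $G=\Z$. For zero-entropy actions of $\Z^d$ we construct one extension which serves all multiorders at once.
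\end{abstract}
\maketitle

\section{Introduction}
Two distinct points of a compact metric space are \emph{asymptotic} under a homeomorphism $T$ if the distance between their images under $T^k$ tends to zero as $k\to+\infty$. The link between such pairs and entropy was found by F.~Blanchard, B.~Host and S.~Ruette.

\begin{thm}[\cite{BHR}]
A homeomorphism of positive topological entropy has asymptotic pairs. Moreover, every entropy pair is a limit of asymptotic pairs.
\end{thm}

In the opposite direction, T.~Downarowicz and Y.~Lacroix \cite{DL} showed that a system of entropy zero has an extension without asymptotic pairs. Versions of the first theorem for orderable amenable groups are due to W.~Huang, L.~Xu and Y.~Yi \cite{HXY} and to W.~Bu\l atek, B.~Kami\'nski and J.~Szyma\'nski \cite{BKS1,BKS2}. A general countable amenable group $G$ has no invariant order, but it carries \emph{multiorders} \cite{DOWZ}, that is, invariant probability measures on the orders of type $\Z$. T.~Downarowicz and M.~Wi\c{e}cek \cite[Theorem 3.8]{DW} proved that positive entropy yields $\prec$-asymptotic pairs for almost every order $\prec$ of any multiorder. Their converse \cite[Theorems 5.5 and 5.7]{DW} concerns multiorders arising from tiling systems of entropy zero. It states that a zero-entropy action has an extension with no $\prec$-asymptotic pairs for any order of such a multiorder. (We use the numbering of the arXiv version.)

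Our main result, Theorem~\ref{main}, removes all assumptions on the multiorder and on the entropy of the action. Given a multiorder, every action has a principal extension in which, for almost every order, the asymptotic pairs are entropy pairs and are dense among them. As far as we know, this local statement is new even for $\Z$ with its usual order. It gives a characterization of zero entropy by means of an arbitrary multiorder (Corollary~\ref{char}).

The words ``almost every'' cannot be dropped. Theorem~\ref{counter} is a counterexample to \cite[Theorem 5.5]{DW}, and hence to the implication a)$\Rightarrow$b) in \cite[Theorem 5.7]{DW}. The argument given there excludes only those $\prec$-asymptotic pairs whose two points both lie over the order $\prec$ in the tiling factor. We have to exclude all pairs, however their auxiliary coordinates are placed. The remaining equivalences of \cite[Theorem 5.7]{DW} are true, by Corollary~\ref{char}.

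Section~\ref{s2} fixes the notation. In Section~\ref{s3} we show that asymptotic pairs accumulate at every entropy pair. Section~\ref{s4} contains the core of the paper, a code which makes a difference at the unit of $G$ visible on a random sample of distant positions. In Section~\ref{s5} we stack infinitely many such codes over one finite alphabet and prove the main theorem. The scheme of stacking sparse codes and then passing to an inverse limit comes from \cite{DL} and \cite{DW}. Section~\ref{s6} contains the counterexample. It also shows that for $G=\Z^d$ and entropy zero the extension can be chosen independently of the multiorder. We have not been able to decide whether this holds for all amenable groups.

\section{Multiorders, entropy pairs and tiling systems}\label{s2}
Throughout, $G$ is a countably infinite amenable group with unit $e$, and $\log=\log_2$. We fix a F\o lner sequence $(F_n)$ with $e\in F_n=F_n^{-1}$ (see \cite[Corollary 5.3]{N}). By symmetry, it is F\o lner on both sides. A \emph{system} is an action of $G$ by homeomorphisms of a compact metric space. The shift is $(h\sigma)(g)=\sigma(gh)$. If $K=K^{-1}\ni e$ is finite, a set $A\subset G$ is \emph{$K$-separated} when $g'\notin Kg$ for all distinct $g,g'\in A$.

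An extension $Y\to X$ is \emph{principal} if every invariant measure on $Y$ has conditional entropy zero given $X$. Principal extensions preserve topological entropy and are closed under compositions and inverse limits. Every system has a zero-dimensional principal extension \cite[Theorem 3.2]{H}.

\subsection{Multiorders}
Let $\O$ be the set of orders on $G$ isomorphic to $(\Z,<)$. The group acts on $\O$ by the rule: $a\mathrel{g(\prec)}b$ if and only if $ag\prec bg$. A \emph{multiorder} is an invariant Borel probability measure $\nu$ on $\O$. We write $k^\prec$ for the $k$th element of $G$ along $\prec$, with $0^\prec=e$.

\begin{defn}[\cite{DW}]
Distinct points $x,x'$ of a system form a \emph{$\prec$-asymptotic pair} if $d(k^\prec x,k^\prec x')\to0$ as $k\to+\infty$.
\end{defn}

Put $\Phi_\prec=\{g:e\prec g\}$ and $\rho_n(\prec)=|\Phi_\prec\cap F_n|/|F_n|$.

\begin{lem}\label{half}
For every multiorder $\nu$ and every sequence $n_k\to\infty$ we have $\limsup_k\rho_{n_k}\ge\frac12$ almost surely.
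\end{lem}
\begin{proof}
The sets $\Phi_{g(\prec)}$ and $\Phi_\prec g^{-1}$ differ by a finite set. Hence the set $E=\{\limsup_k\rho_{n_k}<\frac12\}$ is invariant. If $\nu(E)>0$, then $\nu'=\nu(\cdot\,|E)$ is a multiorder, so $\nu'(e\prec g)+\nu'(e\prec g^{-1})=1$ for $g\ne e$. As $F_n$ is symmetric, $\int\rho_n\,d\nu'\to\frac12$. Fatou's lemma gives $\int\limsup_k\rho_{n_k}\,d\nu'\ge\frac12$, a contradiction.
\end{proof}

\subsection{Entropy pairs}
Call a pair $(U_0,U_1)$ of disjoint closed subsets of $X$ \emph{negligible} if the cover $\{X\setminus U_0,X\setminus U_1\}$ has entropy zero. This property passes to closed subsets of $U_0,U_1$. Two distinct points form an \emph{entropy pair} if no pair of their disjoint closed neighborhoods is negligible.

\begin{fact}[{\cite[Section 3]{KL}}]\label{KL}
A system has entropy pairs if and only if it has positive entropy. If $(U_0,U_1)$ is not negligible, then there are $c>0$ and sets $J_n\subset F_n$, with $|J_n|\ge c|F_n|$ for large $n$, such that $\bigcap_{g\in J_n}g^{-1}U_{\omega(g)}\neq\emptyset$ for every $\omega\in\{0,1\}^{J_n}$.
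\end{fact}

\subsection{Tiling systems}
We recall the terminology of \cite{DOWZ,DW}. A \emph{tiling system} $\TTT$ is a compact invariant set of sequences $(\mathcal T_k)_{k\ge0}$ of partitions of $G$ into finite tiles. The partition $\mathcal T_0$ consists of singletons. Each tile of $\mathcal T_k$ has the form $Sc$, where the \emph{shape} $S\ni e$ belongs to a finite collection depending only on $k$. The shapes form a F\o lner sequence. Each tile of $\mathcal T_{k+1}$ splits into tiles of $\mathcal T_k$ in a way determined by its shape. Every $G$ has a tiling system of entropy zero \cite[Theorem 5.2]{DHZ}.

The system is \emph{ordered} if an order of subtiles is fixed for every shape. By induction, this gives a linear order of each tile which agrees with the orders of its subtiles. If the tiles containing $e$ exhaust $G$, we obtain an order on $G$. The orders of type $\Z$ obtained in this way form the \emph{tiling-based multiorder} $\O_{\TTT}$.

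\section{Asymptotic pairs near entropy pairs}\label{s3}
The next theorem refines \cite[Theorem 3.8]{DW}. We combine the Rokhlin--Sinai construction, used as in \cite{BHR}, with the successor map of \cite{DOWZ}.

\begin{thm}\label{dense}
Let $X$ be a system and $\nu$ a multiorder. For $\nu$-almost every $\prec$, every entropy pair of $X$ is a limit of $\prec$-asymptotic pairs.
\end{thm}
\begin{proof}
Since $X$ has a countable base, it suffices to fix a pair $(U_0,U_1)$ which is not negligible and to show that almost every order has an asymptotic pair in $U_0\times U_1$. The set $\O_0$ of such orders is analytic, hence measurable.

Take $J_n$ from Fact~\ref{KL}. For $\omega\in\{0,1\}^{J_n}$ pick $x_\omega\in\bigcap_{g\in J_n}g^{-1}U_{\omega(g)}$, and extend $\omega$ by the symbol $*$ outside $J_n$. Average the point masses at $g(x_\omega,\omega)$ over all $\omega$ and all $g\in F_n$. Let $\mu$ be a limit point of these averages. It is an invariant measure on $X\times\{0,1,*\}^G$ with the following properties, where $J=\{g:\omega(g)\ne*\}$:
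\begin{itemize}
\item almost surely, $gx\in U_{\omega(g)}$ for all $g\in J$;
\item $h:=\mu(e\in J)>0$;
\item given $J$, the symbols $\omega(g)$, $g\in J$, are independent fair bits.
\end{itemize}
The successor map $S(x,\omega,\prec)=1^\prec(x,\omega,\prec)$ is invertible, preserves $\mu\times\nu$, and $S^k$ acts as $k^\prec$ \cite[Theorem 3.5]{DOWZ}. The sigma-algebra $\Xi$ generated by $J$ and $\prec$ is $S$-invariant. For a finite partition $\xi$ write $\xi^+=\bigvee_{k\ge1}S^{-k}\xi$. If $\alpha$ is the partition according to $\omega(e)$, then
\[
H(\alpha|\alpha^+\vee\Xi)=H(\alpha|\Xi)=h.
\]

For finite partitions $\beta$ and $\xi$, with $\xi$ finer than $\alpha$, we claim that
\begin{equation}\label{RS}
\lim_{n\to\infty}H(\alpha|\xi^+\vee S^{-n}\beta^+\vee\Xi)=H(\alpha|\xi^+\vee\Xi).
\end{equation}
Indeed, the relative dynamical entropy $h(\xi\vee\beta|\Xi)=h(\xi\vee S^{-n}\beta|\Xi)$ equals
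\[
H(\xi|\xi^+\vee S^{-n}\beta^+\vee\Xi)+H(\beta|\beta^+\vee S^n(\xi\vee\xi^+)\vee\Xi).
\]
By the Pinsker formula, the second term tends to $h(\xi\vee\beta|\Xi)-h(\xi|\Xi)$. So the first one tends to $H(\xi|\xi^+\vee\Xi)$. Now split $H(\xi|\cdot)=H(\alpha|\cdot)+H(\xi|\alpha\vee\cdot)$. Neither summand increases when $S^{-n}\beta^+$ is added to the condition, so \eqref{RS} follows.

Fix $\eps>0$ and finite Borel partitions $\beta_j$ of $X$ with diameters tending to zero. By \eqref{RS} we can choose $n_j$ inductively so that the partitions $\xi_0=\alpha$, $\xi_j=\xi_{j-1}\vee S^{-n_j}\beta_j$ satisfy $H(\alpha|\xi_j^+\vee\Xi)>h-\eps$. Then $\mathcal F=\Xi\vee\bigvee_j\xi_j^+$ satisfies $H(\alpha|\mathcal F)\ge h-\eps$.

Two points in one atom of $\mathcal F$ have the same order $\prec$, and their $X$-coordinates are equal or $\prec$-asymptotic. Thus, almost surely, the conditional distribution of $\omega(e)$ given $\mathcal F$ is a point mass unless $e\in J$ and $\prec\,\in\O_0$. In the latter case its entropy is at most $1$. Hence $h-\eps\le h\,\nu(\O_0)$. As $\eps$ is arbitrary, $\nu(\O_0)=1$.
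\end{proof}

\section{Sparse codes}\label{s4}
From now on $\gamma=\frac1{40}$ and $q=2^{80}$. We use Hoeffding's inequality, McDiarmid's bounded differences inequality \cite{McD} and the Lov\'asz Local Lemma \cite{AS}.

\subsection{Solving local constraints without adding entropy}
The first lemma lets us use objects whose existence is proved for each orbit separately. Lowering entropy by refilling the interiors of tiles is a known device; compare \cite{FT}.

\begin{lem}\label{select}
Let $X$ be zero-dimensional, $\Sigma$ a finite set, $L\ni e$ a finite subset of $G$, and $\mathcal A\subset X\times\Sigma^L$ a clopen set. Suppose that
\[
\Omega=\{(x,\sigma)\in X\times\Sigma^G:(gx,(g\sigma)|_L)\in\mathcal A\text{ for all }g\in G\}
\]
projects onto $X$. Then there are a zero-dimensional system $X'$ and a continuous equivariant map $X'\to\Omega$ whose composition with the projection is a principal extension of $X$.
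\end{lem}
\begin{proof}
Fix an order on $\Sigma$ and an ordered tiling system $\TTT$ of entropy zero. For a tile $T$ put $T^\circ=\{g\in T:LL^{-1}g\subset T\}$. A set $Lh$ which meets $T^\circ$ is contained in $T$. Call $(x,\sigma)\in\Omega$ \emph{$T$-minimal} if $\sigma|_T$ cannot be decreased lexicographically, within $\Omega$, by a change of $\sigma$ on $T^\circ$. This is a clopen condition. Under it, $\sigma|_T$ is determined by $x$ and $\sigma|_{T\setminus T^\circ}$. Also, $T$-minimality implies $T'$-minimality for each subtile $T'$, because $T'^\circ\subset T^\circ$ and the orders agree.

Let $\Omega_k\subset\Omega\times\TTT$ consist of the points which are minimal on every tile of their $k$th tiling. These sets are closed, invariant and decreasing. Each projects onto $X\times\TTT$, since the sets $T^\circ$ can be refilled independently. So $X'=\bigcap_k\Omega_k$ projects onto $X\times\TTT$.

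On $\Omega_k$, the element $\sigma$ is determined by $x$, the tiling, and the restriction of $\sigma$ to the union of the sets $T\setminus T^\circ$. This union has upper Banach density at most $\eps_k$, where $\eps_k\to0$. Hence the conditional entropy of $X'$ given $X\times\TTT$ is at most $\eps_k\log|\Sigma|$ for every $k$. As $\TTT$ has entropy zero, the extension $X'\to X$ is principal.
\end{proof}

\subsection{Compression into short messages}
\begin{lem}\label{compress}
Let $(U_0,U_1)$ be a negligible pair in $X$ and let $\beta>0$. Let $n$ be large enough and put $F=F_n$, $m=|F|$, $V=FFF$. There are a set $\M$ of at most $m^6$ messages and a map $\Psi:(\M\cup\{\emptyset\})^V\to\{0,1\}$ with the following property. If $x\in X$, and $C\subset G$ satisfies $|C\cap Fg|\ge\beta m/\log m$ for all $g$, then there is $\lambda:G\to\M\cup\{\emptyset\}$ such that $\{v:\lambda(v)\ne\emptyset\}=C$ and
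\begin{equation}\label{decode}
gx\in U_i\ \Longrightarrow\ \Psi((g\lambda)|_V)=i\qquad(g\in G,\ i=0,1).
\end{equation}
\end{lem}
\begin{proof}
Call a binary block $u$, defined on a finite subset of $G$, \emph{correct} for $x$ if $u(g)=i$ whenever $u(g)$ is defined and $gx\in U_i$. By negligibility, there is $\W\subset\{0,1\}^F$ which contains a correct block for every point, with $\log|\W|\le\delta m$, where $\delta\to0$ as $n\to\infty$. For $1\le s\le m$ let $\W_s$ be the smaller of two families: $\W$, and the family of all binary blocks on $s$-element subsets of $F$. Then
\[
\log|\W_s|\le\min\{\delta m,\ s\log(6m/s)\}.
\]
Encode $\W_s$ injectively by words of length $r_s=\lfloor\log|\W_s|/\log m\rfloor+1\le m$ over $m$ letters. We have $r_s/s\le f(s)$, where
\[
f(s)=\frac{\min\{\delta m/s,\ \log(6m/s)\}}{\log m}+\frac1s
\]
is a decreasing function.

We partition $G$ into \emph{cells} in stages $s=m,m-1,\dots,1$. At stage $s$ run through all $c\in G$. Whenever $Fc$ contains exactly $s$ points not yet covered, make these points a cell with center $c$. By induction, at the start of stage $s$ every set $Fc$ has at most $s$ uncovered points. So the cells cover $G$. Their centers are distinct. If $s(g)$ is the size of the cell of $g$, then each $Fv$ contains at most $s$ points with $s(g)\le s$. Therefore, for large $n$,
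\begin{equation}\label{load}
\sum_{g\in Fv}f(s(g))\le\sum_{s=1}^mf(s)\le\frac m{\log m}\int_0^1\min\Bigl\{\frac\delta t,\log\frac6t\Bigr\}dt+1+\log m\le\frac{\beta m}{\log m}.
\end{equation}

For a cell $P$ of size $s$ with center $c$ choose a block from $\W_s$ whose translate by $c$ is defined on all of $P$ and is correct for $x$. Call the $r_s$ letters of its word the \emph{items} of $P$. Let each item spread a unit mass evenly over $P$, and let each $g$ pass what it receives evenly to the points of $C\cap Fg$. By \eqref{load}, each point of $C$ receives total mass at most $1$. Hall's theorem now gives an injection of all items into $C$ which sends the items of a cell with center $c$ into $FFc$.

If $v$ is the image of an item, let $\lambda(v)$ consist of $cv^{-1}$, the number $s$, the position of the letter in its word, and the letter itself. At the other points of $C$ put one idle message. This requires at most $m^5+1$ messages.

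From $\lambda|_V$ one recovers the blocks of all cells with centers in $F$. At least one of them is defined at $e$. Let $\Psi$ return the value at $e$ of the first such block, in a fixed order of $F$; on inputs where this makes no sense, let it return $0$. The messages do not change under right translations, so \eqref{decode} holds.
\end{proof}

\subsection{Writing the messages at distant positions}
Each letter of an encoded message will be repeated on a translate of the following set $B$.

\begin{lem}\label{blob}
Let $Z$ be a system of entropy zero and let $N\subset Z$ be a clopen set with $\mu(N)<\gamma$ for every invariant measure $\mu$. For every finite $K=K^{-1}\ni e$ there is a nonempty finite $K$-separated set $B$ such that
\[
|\{b\in B:bz\in N\}|\le2\gamma|B|\quad(z\in Z),\qquad|B\cap Bd|\le\gamma|B|\quad(d\ne e).
\]
\end{lem}
\begin{proof}
Let $E=F_n$ with $n$ large. The sets $N_z=\{g\in E:gz\in N\}$ have size at most $\gamma|E|$, and there are $2^{o(|E|)}$ of them. Put each point of $E$ in $B_0$ independently with probability $p=\gamma/(4|K|)$, and let $B=\{g\in B_0:Kg\cap B_0=\{g\}\}$. Then
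\[
\mathbb E|B|\ge\tfrac78p|E|,\qquad\mathbb E|B_0\cap N_z|\le\gamma p|E|,\qquad\mathbb E|B_0\cap B_0d|\le\tfrac14\gamma p|E|.
\]
Only $|E|^2$ values of $d$ matter. Changing one choice alters each of these cardinalities by at most $|K|+1$. By McDiarmid's inequality, each deviates from its mean by more than $\gamma p|E|/8$ with probability exponentially small in $|E|$. So there is a choice with no such deviation, and it has the required properties.
\end{proof}

In the next proposition, and later, subsets of a factor are identified with their preimages.

\begin{prop}\label{level}
Let $\nu$ be a multiorder and let $(U_0,U_1)$ be a negligible pair of clopen sets in a zero-dimensional system $X$. Let $Z$ be a zero-dimensional factor of $X$ of entropy zero, let $N$ and $K$ be as in Lemma~\ref{blob}, and let $k\in\N$. Then there exist a zero-dimensional principal extension $X'$ of $X$, a zero-dimensional factor $Z'$ of $X'$ of entropy zero through which $X'\to Z$ factors, a continuous map $o:X'\to\{0,1,\dots,q\}$, finite sets $R,V\subset G$ with $|R|\ge k$, and an index $n'\ge k$, such that:
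\begin{enumerate}[(i)]
\item $O=\{o\ne0\}$ is a clopen subset of $Z'$ disjoint from $N$, and the set $\{g:gx\in O\}$ is $K$-separated for every $x\in X'$;
\item if $x\in U_0$ and $x'\in U_1$, then for some $v\in V$ at least $(1-8\gamma)|R|$ elements $g\in Rv$ satisfy $gx\notin N$, $gx'\notin N$ and $o(gx)\ne o(gx')$;
\item for all $\prec$ outside a set of measure at most $2^{-k}$, and all $v\in V$, we have $|Rv\cap\Phi_\prec|\ge(\rho_{n'}(\prec)-\gamma)|R|$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $B$ from Lemma~\ref{blob} and put
\[
D=(B^{-1}KB)(B^{-1}KB),\qquad\kappa=10/\gamma^2,\qquad\beta=\gamma/(80\kappa|D|).
\]
Apply Lemma~\ref{compress} with this $\beta$ and a large $n$, obtaining $F,m,V,\M,\Psi$. Put $M=\lceil\kappa\log m\rceil$ and $p=\gamma/(20M|D|)$. Then $pm/2\ge\beta m/\log m$. How large $n$ must be will not depend on the elements $a_i$ chosen below.

Among the words in $\{1,\dots,q\}^M$, the fraction which agree with a given word in more than $\gamma M$ places is at most $2^Mq^{-\gamma M}=2^{-M}$. As $2^M\ge m^6$, we can greedily assign to the messages \emph{codewords} in $\{1,\dots,q\}^M$, any two of which agree in at most $\gamma M$ places.

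\smallskip\noindent\emph{Step 1: the sample.} Let $n'$ be very large and choose $a_1,\dots,a_M$ independently and uniformly in $F_{n'}$. With probability tending to $1$ as $n'\to\infty$,
\begin{equation}\label{generic}
a_j\notin Da_i\ \ (j\ne i),\qquad a_j^{-1}Da_i\cap a_{j'}^{-1}Da_{i'}=\emptyset\ \ (i\notin\{j,i',j'\}).
\end{equation}
Indeed, each of the finitely many forbidden equations contains $a_i$ exactly once.

Fix $\prec$ and $v\in V$. The variables $|Ba_iv\cap\Phi_\prec|/|B|$ are independent and lie in $[0,1]$. Since $(F_n)$ is F\o lner on both sides, their mean is at least $\rho_{n'}(\prec)-\gamma/2$ for large $n'$, uniformly in $\prec$ and $v\in V$. By Hoeffding's inequality, their average falls below $\rho_{n'}(\prec)-\gamma$ with probability at most $\exp(-\gamma^2M/2)\le m^{-5}$. We have $|V|\le m^3$. By Fubini's theorem and Markov's inequality, with probability at least $\frac12$ the orders for which this happens at some $v\in V$ have measure at most $2m^{-2}\le2^{-k}$.

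Fix $a_1,\dots,a_M$ having this property and satisfying \eqref{generic}. The union $R=\bigcup_iBa_i$ is disjoint, $|R|\ge M\ge k$, and (iii) holds. Put
\[
L=\bigcup_ia_i^{-1}Da_i,\qquad Q_i=\bigcup_{j\ne i}a_j^{-1}Da_i,\qquad Q=\bigcup_iQ_i.
\]
By \eqref{generic}, an element of $a_j^{-1}Da_i$, $j\neq i$, can lie in $Q_{i'}$ only if $i'\in\{i,j\}$. So no element lies in more than two of the sets $Q_i$.

\smallskip\noindent\emph{Step 2: the anchors.} Call $C\subset G$ \emph{admissible} if it is $L$-separated and
\[
|C\cap Qv|\le\gamma M/2,\qquad|C\cap Fv|\ge pm/2\qquad(v\in G).
\]
We show that such sets exist. Put each element of $G$ in $C_0$ independently with probability $p$, and let $C=\{g\in C_0:Lg\cap C_0=\{g\}\}$.

The binomial variable $|C_0\cap Qv|$ has mean at most $pM^2|D|=\gamma M/20$. It exceeds $\gamma M/2$ with probability at most $(3/10)^{\gamma M/2}\le m^{-5}$. The variable $|C\cap Fv|$ has mean at least $p(1-p|L|)m\ge\frac34pm$. It depends on at most $m|L|$ choices, each of which changes it by at most $|L|$. So it is less than $pm/2$ with probability at most $\exp(-p^2m/(8|L|^3))$. This is below $m^{-5}$ for large $m$, because $1/p$ and $|L|$ are $O(\log m)$.

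For large $m$, each of these bad events shares a choice with at most $m^3$ others. By the Local Lemma any finite number of them can be avoided, and by compactness all of them can.

The admissible sets thus form a nonempty subshift of finite type. Lemma~\ref{select}, applied over the one-point system, gives a zero-dimensional system $Z^*$ of entropy zero with a continuous equivariant map into this subshift. Put $Z'=Z\times Z^*$.

\smallskip\noindent\emph{Step 3: the code.} A point of $X\times Z^*$ carries an admissible set $C$. By Lemma~\ref{compress} there is $\lambda$ with support $C$ which satisfies \eqref{decode}. These conditions on $\lambda$ have the form required in Lemma~\ref{select}. We obtain a zero-dimensional principal extension $X'$ of $X\times Z^*$, and hence of $X$, on which such $C$ and $\lambda$ depend continuously and equivariantly on the point.

For $v\in G$ let $I(C,v)=\{i:C\cap Q_iv=\emptyset\}$. By admissibility and Step 1, this set omits at most $\gamma M$ indices. The sets
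\[
Ba_iv\qquad(v\in C,\ i\in I(C,v))
\]
are disjoint and their union is $K$-separated. Indeed, suppose that $b'a_jv'\in Kba_iv$ with $b,b'\in B$, $v,v'\in C$ and $i\in I(C,v)$. Then $a_jv'\in Da_iv$, so $j=i$. Hence $v'\in Lv$, so $v'=v$, and finally $b'=b$.

If $g$ lies in such a set $Ba_iv$ and $gx\notin N$, let $o(gx)$ be the $i$th letter of the codeword of $\lambda(v)$. Otherwise let $o(gx)=0$. The rule is local and equivariant, so it defines a continuous function $o$. Whether $o$ vanishes depends only on $C$ and on the point of $Z$. This proves (i).

\smallskip\noindent\emph{Step 4: proof of} (ii). Let $x\in U_0$ and $x'\in U_1$ carry $(C,\lambda)$ and $(C',\lambda')$. By \eqref{decode}, $\lambda(v)\ne\lambda'(v)$ for some $v\in V$. The conclusion is symmetric, so we may assume that $v\in C$.

Discard from $Rv$ the sets $Ba_iv$ with $i\notin I(C,v)\cap I(C',v)$. This removes at most $2\gamma|R|$ points. Discard also the points with $gx\in N$ or $gx'\in N$. By Lemma~\ref{blob}, there are at most $4\gamma|R|$ of them. At a remaining point $g\in Ba_iv$, the value $o(gx)$ is the $i$th letter of the codeword of $\lambda(v)$, so it is not zero.

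Suppose that $o(gx')=o(gx)$. Then $g\in Ba_jv'$ for some $j$ and some $v'\in C'$. As $i\in I(C',v)$, we have $j=i$, so $a_iv'\in B^{-1}Ba_iv$. For a given $i$ there is at most one such $v'$, since $C'$ is $L$-separated.
\begin{itemize}
\item If $v'\ne v$, then $Ba_iv\cap Ba_iv'$ has at most $\gamma|B|$ points, by Lemma~\ref{blob}.
\item If $v'=v$, then the codewords of the distinct messages $\lambda(v)$ and $\lambda'(v)$ agree at place $i$. This happens for at most $\gamma M$ indices.
\end{itemize}
Each case costs at most $\gamma|R|$ further points. In total we lose at most $8\gamma|R|$.
\end{proof}

\section{Extensions in which all asymptotic pairs are entropy pairs}\label{s5}
An asymptotic pair may converge arbitrarily slowly. For this reason the codes of all levels must be written in a single finite alphabet.

\begin{thm}\label{collapse}
Let $X$ be a zero-dimensional system and $\nu$ a multiorder. There is a zero-dimensional principal extension $\pi:Y\to X$ such that, for $\nu$-almost every $\prec$, the images under $\pi$ of the points of any $\prec$-asymptotic pair are equal or form an entropy pair.
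\end{thm}
\begin{proof}
There are countably many negligible pairs of clopen sets in $X$. List them so that each occurs infinitely often. Let $X_0=X$, let $Z_0$ be a point and let $K_0=\{e\}$. At step $k\ge1$ apply Proposition~\ref{level} to $X_{k-1}$, $Z_{k-1}$, the $k$th pair of the list, and
\[
N_k=\bigcup_{j<k}K_{j-1}O_j.
\]
For $K$ take $K_{k-1}\cup E^{-1}E$, where $E\subset G$ is finite and $|E|\ge2^k|K_{k-1}|/\gamma$. Denote the resulting objects by $X_k,Z_k,o_k,O_k,R_k,V_k,n_k$, and put $K_k=K_{k-1}\cup R_kR_k^{-1}$.

By (i), the sets $gO_k$, $g\in E$, are disjoint. So $\mu(K_{k-1}O_k)\le2^{-k}\gamma$ for every invariant measure $\mu$. Thus $\mu(N_{k+1})<\gamma$, and the induction can continue.

Let $X_\infty$ be the inverse limit of the systems $X_k$. The sets $O_j$ are disjoint. Moreover, for $x\in X_\infty$, the set $\{g:gx\in\bigcup_{j>k}O_j\}$ is $K_k$-separated. For two visits to the same $O_j$ this is part of (i). For visits to $O_j$ and $O_{j'}$, where $k<j<j'$, it holds because $O_{j'}$ misses $K_{j-1}O_j$. Define
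\[
w_x(g)=\sum_{j\ge1}o_j(gx),\qquad Y=\overline{\{(x,w_x):x\in X_\infty\}}\subset X_\infty\times\{0,\dots,q\}^G.
\]
For each $k$, every $(x,w)\in Y$ satisfies the following closed condition:
\begin{equation}\label{tape}
w(g)=\sum_{j\le k}o_j(gx)\quad\text{for all $g$ outside a $K_k$-separated set.}
\end{equation}
A $K_k$-separated set meets each $R_kv$ in at most one point, so its upper Banach density is at most $1/|R_k|\le1/k$. The entropy of the subshift of all configurations in $\{0,\dots,q\}^G$ with $K_k$-separated support therefore tends to zero. By \eqref{tape}, $Y$ is a principal extension of $X_\infty$, and hence of $X$.

By the Borel--Cantelli lemma and Lemma~\ref{half}, almost every order $\prec$ has two properties. First, the inequalities in (iii) hold at all large levels $k$. Second, for each pair on our list, $\rho_{n_k}(\prec)\ge\frac12-\gamma$ at infinitely many of the levels devoted to that pair.

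Fix such an order. Suppose that the images in $X$ of $(x,w),(x',w')\in Y$ are distinct and do not form an entropy pair. Then they lie in $U_0$ and $U_1$, respectively, for some pair on the list. Let $k$ be a large level devoted to this pair, with $\rho_{n_k}(\prec)\ge\frac12-\gamma$. By (ii) and (iii), there is $v\in V_k$ such that at least $(\frac12-10\gamma)|R_k|=\frac14|R_k|$ elements $g\in R_kv\cap\Phi_\prec$ satisfy
\[
gx,gx'\notin N_k\quad\text{and}\quad o_k(gx)\ne o_k(gx').
\]
At these elements the functions $o_j$, $j<k$, vanish at $gx$ and $gx'$. By \eqref{tape}, $w(g)\ne w'(g)$ at all but two of them. Since $|R_k|\to\infty$, the configurations $w$ and $w'$ differ at infinitely many $g\succ e$. So the pair is not $\prec$-asymptotic.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $G$ be a countably infinite amenable group, $\nu$ any multiorder on $G$, and $X$ any topological $G$-action. There is a zero-dimensional principal extension $Y$ of $X$ such that, for $\nu$-almost every $\prec$, the $\prec$-asymptotic pairs of $Y$ form a dense subset of the set of entropy pairs of $Y$.
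\end{thm}
\begin{proof}
Let $Y_0$ be a zero-dimensional principal extension of $X$. Let $Y_{n+1}\to Y_n$ be given by Theorem~\ref{collapse}, and let $Y$ be the inverse limit. Almost every $\prec$ satisfies the conclusion of Theorem~\ref{collapse} for all $n$.

Let $(y,y')$ be asymptotic for such an order. For large $n$ the images $y_n,y_n'\in Y_n$ are distinct. The pair $(y_{n+1},y'_{n+1})$ is then $\prec$-asymptotic, so $(y_n,y_n')$ is an entropy pair. Any disjoint closed neighborhoods of $y$ and $y'$ contain, for large $n$, the preimages of disjoint closed neighborhoods of $y_n$ and $y_n'$. Hence they are not negligible, and $(y,y')$ is an entropy pair. Density follows from Theorem~\ref{dense}.
\end{proof}

\begin{cor}\label{char}
For a topological $G$-action $X$ the following are equivalent:
\begin{enumerate}[a)]
\item $\htop(X)=0$;
\item for every multiorder $\nu$ there is an extension of $X$ which has no $\prec$-asymptotic pairs for $\nu$-almost every $\prec$;
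\item for some multiorder $\nu$ there is an extension of $X$ which has no $\prec$-asymptotic pairs for a set of orders of positive measure $\nu$.
\end{enumerate}
\end{cor}
\begin{proof}
Under a), the system $Y$ of Theorem~\ref{main} has entropy zero. It has no entropy pairs, which gives b). Multiorders exist \cite[Theorem 2.6]{DOWZ}, so b) implies c). If $\htop(X)>0$, then every extension has entropy pairs, and Theorem~\ref{dense} rules out c).
\end{proof}

\begin{rem}
One extension can serve countably many multiorders $\nu_j$: apply Theorem~\ref{main} to $\sum_j2^{-j}\nu_j$.
\end{rem}

\section{Every order and every multiorder}\label{s6}
\subsection{Exceptional orders cannot be avoided}
\begin{thm}\label{counter}
There exist an ordered tiling system $\TTT$ of entropy zero on $\Z$ and a subshift $X\subset\{0,1\}^\Z$ of entropy zero such that every extension of $X$ has a $\prec$-asymptotic pair for some $\prec\,\in\O_{\TTT}$.
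\end{thm}
\begin{proof}
Intervals below are intervals of integers. Put $p_0=1$, $A_0=\{0\}$ and
\[
n_k=4^{k+1}p_k,\qquad p_{k+1}=4n_kp_k,\qquad A_{k+1}=A_k+p_k\{0,\dots,n_k-1\}.
\]
Then $A_{k+1}\subset[0,n_kp_k)$ and $|A_k|/p_k=4^{-k}$. Let $X$ consist of the binary sequences whose support lies, for every $k$, in a translate of $A_k+p_k\Z$. Its entropy is at most $4^{-k}$ for every $k$, so it is zero. It contains every sequence supported in one of the sets $A_n$.

A $k$-tile will be an interval of length $p_k$ with a label $(b_0,\dots,b_{k-1})$, where $2\le b_j<4n_j$. There are at most $p_k$ labels, so the label can be recorded by the position of the center, and thus by the shape. A $(k+1)$-tile labeled $(b_0,\dots,b_k)$ splits into $k$-tiles numbered $0,\dots,4n_k-1$ from the left. Subtile $1$ is labeled $(b_0,\dots,b_{k-1})$, and the others are labeled $(2,\dots,2)$. The subtiles are ordered from left to right, except that subtiles $1$ and $b_k$ are moved to the end, in this order.

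Let $\TTT$ consist of all sequences of tilings which obey these rules. The $n$th tiling determines the earlier ones and has entropy at most $(\log p_n)/p_n$. Hence $\TTT$ has entropy zero.

Let $(Y,T)$ be an extension of $X$. Choose partitions $\mathcal P_k$ of $Y$ into at most $2^k$ sets, of diameters at most $\eps_k$, where $\eps_k\to0$. Fix $n$, and for each $\omega\in\{0,1\}^{A_n}$ choose $y_\omega\in Y$ over the sequence equal to $\omega$ on $A_n$ and to $0$ elsewhere. For $k<n$, the set $A_n$ is a disjoint union of at most $|A_n|/n_k$ translates $u+A_{k+1}$. For each of them record the atoms of $\mathcal P_k$ which contain $T^ty_\omega$, for $t$ in the window $u+2n_kp_k+[0,2p_k)$. The logarithm of the number of possible records is at most
\[
|A_n|\sum_{k\ge0}\frac{2kp_k}{n_k}<|A_n|.
\]
So two distinct $\omega,\omega'$ have the same record. Move a coordinate at which they differ to $0$. We get points $y,y'\in Y$ whose images in $X$ differ at $0$, and integers $t_k\in(n_kp_k,2n_kp_k]$, such that
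\begin{equation}\label{close}
d(T^ty,T^ty')\le\eps_k\qquad(t_k\le t<t_k+2p_k)
\end{equation}
for all $k<n$. By compactness and a diagonal argument, there are such $y,y'$ and $(t_k)$ for which \eqref{close} holds for all $k$.

Put $u_k=p_0+\dots+p_{k-1}<p_k$ and $I_k=[-u_k,p_k-u_k)$. These intervals exhaust $\Z$, and $I_k$ is subtile $1$ of $I_{k+1}$. Let $b_k=1+\lceil(t_k+u_k)/p_k\rceil$. Then $2\le b_k<4n_k$, and subtile $b_k$ of $I_{k+1}$ lies in $[t_k,t_k+2p_k)$. Labeling each $I_k$ by $(b_0,\dots,b_{k-1})$ determines an element of $\TTT$. In it, $I_k$ is the last but one subtile of $I_{k+1}$. So the associated order $\prec$ has type $\Z$, and $\{t:0\prec t\}$ is the union over $k$ of the subtiles numbered $b_k$. By \eqref{close}, the pair $(y,y')$ is $\prec$-asymptotic.
\end{proof}

\subsection{One extension for all multiorders}
For $\Z^d$ the sparse codes can be replaced by codes which occupy most positions. We superpose them in a circle-valued cocycle, built as a limit of coboundaries in the manner of Anosov and Katok.

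\begin{thm}\label{Zd}
Every $\Z^d$-action $X$ of entropy zero has an extension $Y$ such that, for every multiorder $\nu$ and $\nu$-almost every $\prec$, there are no $\prec$-asymptotic pairs in $Y$.
\end{thm}
\begin{proof}
We may assume that $X$ is zero-dimensional. Choose refining clopen partitions $\mathcal P_k$ with diameters tending to zero. Let $Z$ be the odometer $\varprojlim\Z^d/j!\,\Z^d$ and put $X'=X\times Z$. For each $p$, a point $z\in Z$ determines a partition of $\Z^d$ into cubes of side $p$, called $p$-cubes. These partitions are nested along divisibility. Put $\eta=3^{-d}/30$ and let $\|\cdot\|$ denote the distance to $\Z$.

We construct integers $1=\ell_0<\ell_1<\cdots$, with cubes $Q_k=[-\ell_k,\ell_k]^d$, and locally constant functions $f_k:X'\to[0,1]$, $k\ge1$, such that:
\begin{enumerate}[(1)]
\item $|f_k(gx)-f_k(x)|\le2^{-k}$ for $g\in Q_{k-1}$ and $x\in X'$;
\item if $x=(\xi,z)$ and $x'=(\xi',z)$, where $\mathcal P_k$ separates $\xi$ from $\xi'$, then for every real $s$ at least $\frac34|Q_k|$ elements $g\in Q_k$ satisfy
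\[
\Bigl\|s+\sum_{j\le k}\bigl(f_j(gx)-f_j(gx')\bigr)\Bigr\|\ge\eta.
\]
\end{enumerate}

At step $k$ take a large $p$ and a function $\varphi$ from the $p$-cube to $[0,1]$. We require that $\varphi$ vanishes within distance $\ell_{k-1}$ of the boundary, changes by at most $2^{-k}$ under shifts from $Q_{k-1}$, and equals $1$ on a fraction at least $1-\eta$ of the cube. Let $\ell=\ell_k$ be a large multiple of $p$.

For $x=(\xi,z)$ and $g\in\Z^d$ let $\Delta$ be the $\ell$-cube containing $g$. Let $a$ be the $\mathcal P_k$-name of $\xi$ on the concentric cube of side $3\ell$, translated to a standard position. Let $i$ be the position within $\Delta$ of the $p$-cube containing $g$. Put $f_k(gx)=\varphi(g)r(a,i)$, where $\varphi$ is transported to that $p$-cube and the numbers $r(a,i)$ are independent and uniform in $[0,1]$. Then (1) holds.

Fix names $a\ne a'$, a block $u$ which occurs on an $\ell$-cube as $g\mapsto\sum_{j<k}(f_j(gx)-f_j(gx'))$, and a point $s$ of a fixed finite $\eta$-net of the circle. Count the points $g$ of the $\ell$-cube for which
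\[
\|s+u(g)+r(a,i)-r(a',i)\|<2\eta.
\]
The $p$-cubes contribute independently, and the mean of the count is $4\eta\ell^d$. By Hoeffding's inequality, it exceeds $5\eta\ell^d$ with probability at most $\exp(-2\eta^2(\ell/p)^d)$. As $X'$ has entropy zero, there are only $2^{o(\ell^d)}$ choices of $(a,a',u,s)$. So for large $\ell$ we can fix $r$ for which no count exceeds $5\eta\ell^d$.

In the situation of (2), the cube $Q_k$ meets at most $3^d$ of the $\ell$-cubes. For each of them the enlarged cube contains $0$, so the names of $\xi$ and $\xi'$ on it differ. Allowing for the points with $\varphi<1$, the inequality in (2) fails at no more than $3^d\cdot6\eta\ell^d\le\frac14|Q_k|$ points. This proves (2).

By (1), the series $c(g,x)=\sum_k(f_k(gx)-f_k(x))$ converges uniformly for each $g$ and defines a continuous cocycle. Let $Y=X'\times\mathbb R/\Z$, with $g(x,t)=(gx,t+c(g,x))$.

Two distinct points of $Y$ with different $Z$-coordinates, or with the same $X'$-coordinate, are distal. For any other pair, (2) applies for all large $k$. On $Q_k$, the terms with $j>k$ change the difference of the circle coordinates by at most $2^{1-k}$. So for large $k$ these coordinates are at least $\eta/2$ apart on three quarters of $Q_k$. Such a pair cannot be $\prec$-asymptotic if $\limsup_k|\Phi_\prec\cap Q_k|/|Q_k|\ge\frac12$. By Lemma~\ref{half}, applied to the symmetric F\o lner sequence $(Q_k)$, this condition holds almost surely for every multiorder.
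\end{proof}

\begin{rem}
We do not know whether Theorem~\ref{Zd} holds for all countable amenable groups. Its proof uses an odometer, and also the fact that tripling a cube multiplies its volume by a constant.
\end{rem}

\end{document}
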